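# Products of real Gaussian matrices and the crossover from the Tracy–Widom law to the Gaussian law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the laws of the largest and the smallest singular value of a product of $M$ independent real Gaussian matrices of size $n$. Both are Fredholm Pfaffians in which the model enters only through one ratio of gamma functions. The main theorem gives an explicit limit law for the logarithm of the norm when $M/n\to\tau\in(0,\infty)$. We prove that the fluctuations follow the GOE Tracy–Widom law whenever $M/n\to0$, and are Gaussian whenever $M/n\to\infty$. For the largest singular value, this settles the real case of the transition that Liu, Wang and Wang established for complex matrices. For fixed $M$ we also obtain the hard-edge law of the smallest singular value.

**Contents.** 1. Introduction. 2. The extreme singular values for finite and infinite $n$. 3. Applications. 4. From spherical functions to Mellin–Barnes integrals; preliminaries. 5. The Pfaffian series and its kernels. A. From the Pfaffian series to the Tracy–Widom law.

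## 1. Introduction

The real Gaussian product is the random matrix
$$Y=G_M\cdots G_1,\qquad X=Y^{T}Y .\tag{1-1}$$
The $G_k$ are independent, of size $(n+\nu_k)\times(n+\nu_{k-1})$, with independent $N(0,1)$ entries. Here $\nu_0=0$ and $\nu_1,\dots,\nu_M$ are nonnegative integers. We call the product *square* if all $\nu_k$ vanish, and write $\lambda_{\max},\lambda_{\min}$ for the extreme eigenvalues of $X$.

Two limits are classical. For fixed $n$ and $M\to\infty$, the growth of $Y$ is described by its Lyapunov exponents, computed by Newman [19], and the fluctuations are Gaussian. For $M=1$ and $n\to\infty$, Johnstone [15] proved that $\lambda_{\max}$ follows the GOE Tracy–Widom law $F_{\rm GOE}$, and Edelman [9] found the law of $\lambda_{\min}$. The problem of letting $M$ and $n$ grow together is raised, for instance, by Deift [8].

For *complex* entries the singular values are determinantal [4]. Kuijlaars and Zhang [17] found the hard-edge kernel. Akemann, Burda and Kieburg [3] and Liu, Wang and Wang [18] found a transition at $M\asymp n$ between the GUE Tracy–Widom law and the Gaussian law; see also [1]. The real case is posed as an open question in [18].

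For real entries the determinantal structure is lost, because the angular integrals over $O(n)$ are not elementary. Ahn and Strahov [2] describe real products through symmetric functions. Hanin and Nica [12] treat $|Yu|$ for a fixed vector $u$ when $M\asymp n$. Hanin and Paouris [13] prove Gaussian fluctuations of the top exponents once $M$ exceeds $n$ by logarithmic factors. I know of no earlier formula for the limit law of the norm when $M\asymp n$.

Our approach has a parallel in the solution of the Cauchy–Laguerre two-matrix model by Bertola, Gekhtman and Szmigielski [5], which builds on an observation of Borodin. There the bimoments are gamma factors times a Cauchy matrix. The gamma factors act as Mellin multipliers, the Cauchy matrix is handled exactly, and the kernels become Mellin–Barnes integrals whose limits follow from Stirling's formula.

We show that a similar separation holds for real products, provided one asks for the law of an extreme eigenvalue instead of the joint density. All dependence on the model goes into one multiplier $\psi$. What remains is a Cauchy determinant and its skew analogue, Schur's Pfaffian.

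We have three aims:

1. to express the laws of $\lambda_{\max}$ and $\lambda_{\min}$ as Fredholm Pfaffians, for all $n$ and $M$;
2. to find the limit of $\lambda_{\max}$ in each of the regimes $M\ll n$, $M\asymp n$ and $M\gg n$;
3. to find the hard-edge limit of $\lambda_{\min}$ for fixed $M$.

**Remark 1.1.** Several tools are borrowed. Spherical transforms of products are used in the complex case by Kieburg and Kösters [16]. Pfaffian formulas for zonal series at scalar argument go back to Gupta and Richards [11]. Our particle–hole expansion resembles the Pfaffian $L$-ensembles of Borodin and Strahov [7], and the method of shifting contours through strings of residues is familiar from [6].

The results are stated in Sections 2 and 3. They are proved in Sections 4 and 5, apart from the Tracy–Widom limit, which occupies the appendix.

### 1.1 Short review of Fredholm Pfaffians

Let $A(s,t)$ be a skew kernel and $b(s)$ a function. Put $\mathrm{Pf}_0=1$ and
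$$\mathrm{Pf}_k(A,b)=\mathrm{Pf}\,[A(s_i,s_j)]_{i,j=1}^k\quad(k\text{ even}),\qquad
\mathrm{Pf}_k(A,b)=\mathrm{Pf}\begin{bmatrix}0&b(s_j)\\-b(s_i)&A(s_i,s_j)\end{bmatrix}\quad(k\text{ odd}).$$
Write $[ds]=ds/2\pi i$. For an upward vertical line $L$ and a second skew kernel $E$, consider
$$\sum_{k\ge0}\frac1{k!}\int_{L^k}\mathrm{Pf}_k(A,b)\,\mathrm{Pf}_k(E,1)\prod_{i=1}^k\psi(s_i)[ds_i].\tag{1-2}$$
This is the Fredholm Pfaffian of a block-diagonal $2\times2$ kernel on $L$ together with one extra point, which carries the borders. Only the series will be used.

Suppose $|A|\le d$, $|b|\le b_0$ and $|\mathrm{Pf}_k(E,1)|\le1$ on $L$. By Hadamard's inequality, the $k$-th term is at most
$$\frac{(k+1)^{(k+1)/4}}{k!}\,\|\psi\|_{L^1(L)}^k\;d^{\lfloor k/2\rfloor}\,b_0^{\,k \bmod 2}.\tag{1-3}$$

We shall use Schur's identity $\mathrm{Pf}[\tan\pi(s_j-s_i)]=\prod_{i<j}\tan\pi(s_j-s_i)$, valid for an even number of variables. We shall also use the minor summation formula $\mathrm{Pf}(B^TAB)=\sum_H\mathrm{Pf}(A_H)\det B_H$.

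## 2. The extreme singular values for finite and infinite $n$

Throughout, $\rho_j=-j/2$ and $e_j(s)=1/(s-\rho_j)$.

**Definition 2.1.** Let $1\le n\le\infty$. Let $\psi$ be nonzero at $\rho_j$ for even $j<n$, and have simple zeros at $\rho_j$ for odd $j<n$. Set
$$\gamma_j=-\frac1{\psi(\rho_j)}\quad(j\text{ even}),\qquad \gamma_j=\frac{\pi}{\psi'(\rho_j)}\quad(j\text{ odd}),$$
$$D(s,t)=\sum_{0\le j<n-1}\gamma_j\gamma_{j+1}\big(e_j(s)e_{j+1}(t)-e_{j+1}(s)e_j(t)\big),$$
$$E(s,t)=\tan\pi s\,\tan\pi t\,\tan\pi(t-s).$$
We denote by $\mathcal F_n[\psi]$ the series (1-2) with $A=D$, $b=\gamma_0e_0$ and $L=\{\Re s=\delta\}$, where $0<\delta\le\frac14$.

The series does not change when $\psi$ is multiplied by a constant. For finite $n$ it stops at $k=n$.

**Theorem 2.1.** *For $x>0$ let*
$$\psi(s)=x^{-s}\,m(s)\,\frac{\Gamma(s+\frac n2)}{\Gamma(s+\frac12)}.\tag{2-1}$$
*Then, for every $\delta\in(0,\frac14]$,*
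$$\mathbb P(\lambda_{\max}\le x)=\mathcal F_n[\psi]\quad\text{with}\quad m(s)=\prod_{k=1}^M2^s\,\Gamma\Big(s+\frac{n+\nu_k}2\Big),\tag{2-2}$$
$$\mathbb P(\lambda_{\min}\ge 1/x)=\mathcal F_n[\psi]\quad\text{with}\quad m(s)=\prod_{k=1}^M2^{-s}\,\Gamma\Big(\frac{\nu_k+1}2-s\Big).\tag{2-3}$$

### 2.1 Scaling limit: the crossover law

Let $\mu_n$ and $\kappa_n$ be the mean and the variance of $\log\chi^2_n$. Thus $\mu_n=\log n-1/n+O(n^{-2})$ and $\kappa_n=\sum_{k\ge0}(\frac n2+k)^{-2}$. For the square product put
$$Z=\log\lambda_{\max}-(M+1)\mu_n+\log2 .$$

**Theorem 2.2 (The crossover law).** *If $n\to\infty$ and $M/n\to\tau\in(0,\infty)$, then for every real $r$*
$$\mathbb P(Z\le r)\longrightarrow F_\tau(r):=\mathcal F_\infty\!\left[\frac{e^{\tau s^2-rs}}{\Gamma(s+\frac12)}\right].$$
*The function $F_\tau$ is a continuous probability distribution function.*

For this multiplier the coefficients are elementary:
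$$\gamma_0=-\sqrt\pi,\qquad \gamma_j\gamma_{j+1}=-\pi^{3/2}\,\frac{(-2)^j}{j!}\,e^{-\frac\tau4(j^2+(j+1)^2)-r(j+\frac12)} .$$

## 3. Applications

### 3.1 The distribution of the smallest singular value

**Theorem 3.1.** *Fix $M\ge2$ and $\nu_1,\dots,\nu_M$. Then $n\lambda_{\min}$ converges in law to a random variable in $(0,\infty)$, and for $y>0$*
$$\lim_{n\to\infty}\mathbb P(n\lambda_{\min}\ge y)=\mathcal F_\infty\!\left[\Big(\frac y{2^{M+1}}\Big)^{s}\;\frac{\prod_{k=1}^M\Gamma(\frac{\nu_k+1}2-s)}{\Gamma(s+\frac12)}\right].$$

The multiplier is the Mellin–Barnes integrand of a Meijer function $G^{M,0}_{0,M+1}$. The theorem is the real counterpart of the gap probability of the Meijer-G kernels of [5, 17].

For $M=1$ the integrals do not converge absolutely. As a check only, summing residues for $M=1$, $\nu_1=0$ gives $1-y^{1/2}+\frac13y^{3/2}+\cdots$. This is the beginning of Edelman's law $e^{-y/2-\sqrt y}$.

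### 3.2 Convergence to the Tracy–Widom and Gaussian laws

Let $\Phi$ be the standard normal distribution function, and put
$$x_*=\frac{(M+1)^{M+1}}{M^M}(n-1)^M,\qquad \sigma=\frac{(2M+2)^{1/3}(n-1)^{2/3}}{M}.$$

**Theorem 3.2.** *For the square product and every real $r$:*

*(i) if $M/n\to0$, with $M\ge 1$ bounded or not, then $\mathbb P\big(\sigma\log(\lambda_{\max}/x_*)\le r\big)\to F_{\rm GOE}(r)$;*

*(ii) if $M/n\to\infty$, with $n$ bounded or not, then $\mathbb P\big(Z\le r\sqrt{(M+1)\kappa_n}\,\big)\to\Phi(r)$.*

**Corollary 3.1.** *For every real $r$,*
$$\lim_{\tau\to0}F_\tau\big(1+\log2\tau+2^{-1/3}\tau^{2/3}r\big)=F_{\rm GOE}(r),\qquad \lim_{\tau\to\infty}F_\tau\big(\sqrt{2\tau}\,r\big)=\Phi(r).$$

Every sequence $(n,M)$ with $n+M\to\infty$ has a subsequence covered by Theorem 2.2 or Theorem 3.2. The asymptotic fluctuations of the norm are therefore determined in all regimes.

### 3.3 Outlook

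The question in [18] also concerns the whole point process at the edge. We obtain the law of its top point only. The reason is that the indicator of $\{X\le x\}$ has a factorized spherical transform, and we have no such formula for the events involving the second eigenvalue. Products with non-Gaussian entries are not treated either.

## 4. From spherical functions to Mellin–Barnes integrals; preliminaries

### 4.1 Facts on spherical functions

Let $\Omega$ be the cone of real positive definite $n\times n$ matrices, with invariant measure $d^*X=(\det X)^{-(n+1)/2}dX$. Let $\Delta_j$ be the leading principal minor of order $j$, with $\Delta_0=1$. For $\mathbf s=(s_0,\dots,s_{n-1})\in\mathbb C^n$ define
$$\varphi_{\mathbf s}(X)=\int_{O(n)}\prod_{j=0}^{n-1}\Big(\frac{\Delta_{j+1}}{\Delta_j}(kXk^T)\Big)^{s_j-\rho_j}dk .$$
We use the following classical facts [10, Ch. VII and XIV], [14, Ch. IV]. In them, $C$ denotes nonzero constants that do not depend on $\mathbf s$.

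**(S1)** We have $|\varphi_{\mathbf s}|\le\varphi_{\Re\mathbf s}$ and $\varphi_{\mathbf s}(xX)=x^{\sum(s_j-\rho_j)}\varphi_{\mathbf s}(X)$. Moreover $\varphi_{\mathbf s}(X^{-1})=\varphi_{\mathbf s^*}(X)$, where $s_j^*=-\frac{n-1}2-s_j$.

**(S2)** $\int_{O(n)}\varphi_{\mathbf s}(A^{1/2}kBk^TA^{1/2})\,dk=\varphi_{\mathbf s}(A)\varphi_{\mathbf s}(B)$.

**(S3)** If all $\Re s_j>0$, then
$$\int_\Omega e^{-\mathrm{Tr}X}\varphi_{\mathbf s}\,d^*X=C\prod_j\Gamma(s_j),\qquad\int_{X<1}\varphi_{\mathbf s}\,d^*X=C\prod_j\frac{\Gamma(s_j)}{\Gamma(s_j+\frac{n+1}2)} .$$

**(S4)** (Harish-Chandra inversion.) Let $f\in C_c^\infty(\Omega)$ be $O(n)$-invariant, and put $\hat f(\mathbf s)=\int f(X)\varphi_{\mathbf s}(X^{-1})\,d^*X$. Then $\hat f$ decreases rapidly in imaginary directions, and for every real $c$
$$f(X)=C\int_{\Re s_j=c}\hat f(\mathbf s)\,\varphi_{\mathbf s}(X)\,\Pi(\mathbf s)\,d\mathbf s,\qquad \Pi(\mathbf s)=\prod_{i<j}(s_i-s_j)\tan\pi(s_i-s_j).$$
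The usual statement has $c=-\frac{n-1}4$. The other values follow on multiplying $f$ by a power of the determinant.

### 4.2 An $n$-fold integral

For a function $u$ of one variable put $J_0=1$ and
$$J_k[u;c]=\frac1{k!}\int_{\Re s_i=c}\Pi(s_1,\dots,s_k)\prod_{i=1}^ku(s_i)[ds_i].$$
Let $\vartheta_k(s)=\tan\pi s$ for even $k$, and $\vartheta_k(s)=1$ for odd $k$.

Let $\widetilde X=X$ in case (2-2), and $\widetilde X=X^{-1}$ in case (2-3). In both cases $m$ is analytic and zero-free in the strip $-\frac n2<\Re s<\frac12$, and it decays exponentially along vertical lines.

**Proposition 4.1.** *Let $c_0=-\frac n2+\frac14$ and $w(s)=x^{-s}m(s)\Gamma(s)/\Gamma(s+\frac{n+1}2)$. Then*
$$\mathbb P(\widetilde X\le x)=C\,x^{\sum\rho_j}J_n[w\vartheta_n;c_0],$$
*with $C$ independent of $x$.*

*Proof.* Let $X_k$ be the matrix (1-1) formed from the first $k$ factors, with $X_0=1$. By polar decomposition and rotation invariance,
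$$X_k\overset{d}=X_{k-1}^{1/2}S_kX_{k-1}^{1/2},\tag{4-1}$$
where $S_k$ is an independent $n\times n$ Wishart matrix with $n+\nu_k$ degrees of freedom. Its law is proportional to $(\det S)^{(n+\nu_k)/2}e^{-\mathrm{Tr}S/2}d^*S$. Hence (S1)–(S3) give
$$\mathbb E\,\varphi_{\mathbf s}(\widetilde X)=C\prod_jm(s_j)\qquad(\Re s_j=c_0),$$
with absolute convergence.

Take expectations in (S4) and apply Fubini's theorem twice. Since $f$ is arbitrary and $\widetilde X$ is $O(n)$-invariant, $\widetilde X$ has the density
$$C\int_{\Re s_j=c_0}\prod_jm(s_j)\,\varphi_{\mathbf s^*}(\cdot)\,\Pi(\mathbf s)\,d\mathbf s$$
with respect to $d^*X$.

Now integrate over the matrices below $x$. We have $\Re s_j^*=\frac14>0$, so (S1) and (S3) justify the interchange of integrals. They produce the factor
$$x^{\sum\rho_j}\prod_jx^{-s_j}\frac{\Gamma(-\frac{n-1}2-s_j)}{\Gamma(1-s_j)} .$$
By the reflection formula,
$$\frac{\Gamma(-\frac{n-1}2-s)}{\Gamma(1-s)}=\frac{\Gamma(s)}{\Gamma(s+\frac{n+1}2)}\,\frac{\sin\pi s}{\sin\pi(s+\frac{n+1}2)} .$$
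The last ratio equals $\pm\vartheta_n(s)$. ∎

## 5. The Pfaffian series and its kernels

### 5.1 Moving the contours

**Lemma 5.1.** *Let $0<c'-c<\frac12$. Let $u$ decay exponentially in the strip $c\le\Re s\le c'$, and be analytic there except for at most one simple pole at a real interior point $\rho$. Then*
$$J_k[u;c]=J_k[u;c']-\operatorname*{res}_{\rho}u\;\cdot\;J_{k-1}\big[u(s)(s-\rho)\tan\pi(s-\rho);c'\big].$$

*Proof.* Move the variables one at a time. Their differences have real part less than $\frac12$ in absolute value, so no pole of $\Pi$ is met. Once a residue has been taken, the factor $(s-\rho)\tan\pi(s-\rho)$ removes the pole for all the other variables. By symmetry, the $k$ residue terms are equal. ∎

Call $H\subset\{0,\dots,n-1\}$ *admissible* if it is a disjoint union of pairs $\{j,j+1\}$ and possibly of the singleton $\{0\}$. Such a decomposition is unique. Equivalently, for every $j\notin H$, the number of elements of $H$ larger than $j$ is even.

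**Proposition 5.1.** *With $\psi$ as in (2-1), and $C'$ independent of $x$,*
$$\mathbb P(\widetilde X\le x)=C'\sum_{H}\frac{\prod_{h\in H}\gamma_h}{k!}\int_{\Re s_i=\delta}\det\big[e_{h_j}(s_i)\big]\prod_{i<j}\tan\pi(s_j-s_i)\prod_{i=1}^k\psi(s_i)\vartheta_k(s_i)[ds_i].\tag{5-1}$$
*The sum runs over the admissible sets $H=\{h_1<\dots<h_k\}$.*

*Proof.* For $I\subset\{0,\dots,n-1\}$ let
$$Q_I(s)=\prod_{i\in I}(s-\rho_i),\qquad V(I)=\prod_{i<j,\ i,j\in I}(\rho_i-\rho_j).$$
Put $r_j=-\operatorname{res}_{\rho_j}w$ for even $j$, and $r_j=-w(\rho_j)/\pi$ for odd $j$.

Move the line in Proposition 4.1 from $c_0$ to $\delta$ in small steps. It meets the points $\rho_{n-1},\dots,\rho_0$ in this order. Suppose that residues have been taken at the points indexed by $I$, and that $k=n-|I|$ variables remain, with weight $w\vartheta_kQ_I$. At the next point $\rho_j$ there are three cases.

- If $j$ is even and $k$ is odd, then $w$ has a simple pole. The residue term of Lemma 5.1 is $r_jQ_I(\rho_j)\,J_{k-1}[w\vartheta_{k-1}Q_{I\cup\{j\}}]$, because $\tan\pi(s-\rho_j)=\tan\pi s$.
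- If $j$ is odd and $k$ is even, then $\tan\pi s$ has a pole with residue $-1/\pi$. Now $\tan\pi(s-\rho_j)=-\cot\pi s$, which contributes the sign $(-1)^{k-1}=-1$. The residue term has the same form as in the first case.
- If $j$ and $k$ have the same parity, the weight is regular at $\rho_j$.

On arrival at $\rho_j$, the number $k$ equals $j+1$ plus the number of points already passed without a residue. So a residue is available exactly when this last number is even. It follows that
$$J_n[w\vartheta_n;c_0]=\sum_{H\text{ admissible}}V(H^c)\prod_{j\notin H}r_j\;\;J_{|H|}\big[w\vartheta_{|H|}Q_{H^c};\delta\big].\tag{5-2}$$
The term $H=\emptyset$ is a nonzero constant times $x^{-\sum\rho_j}$. We divide by it.

Let $Q=Q_{\{0,\dots,n-1\}}$. By the duplication formula, $Qw$ is a constant multiple of $\psi$, and we may normalize $\psi$ so that $Qw=\psi$. Since $Q'(\rho_h)$ has sign $(-1)^h$, we get $\gamma_h=1/(|Q'(\rho_h)|\,r_h)$. We also have
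$$\frac{V(H^c)}{V(\{0,\dots,n-1\})}=\frac{V(H)}{\prod_{h\in H}|Q'(\rho_h)|},\qquad
\frac{V(H)\prod_{i<j}(s_j-s_i)}{\prod_iQ_H(s_i)}=\det\big[e_{h_j}(s_i)\big].$$
The second identity is Cauchy's determinant. Substituting both into (5-2) gives (5-1). ∎

### 5.2 The kernels for finite $n$

**Proof of Theorem 2.1.** Apply minor summation to the tridiagonal skew matrix with entries $\gamma_j\gamma_{j+1}$ above the diagonal. For odd $k$, border it by the single entry $\gamma_0$ next to the index $0$. Its nonzero principal Pfaffians correspond to the admissible sets, so
$$\sum_{|H|=k}\;\prod_{h\in H}\gamma_h\,\det\big[e_{h_j}(s_i)\big]=\mathrm{Pf}_k(D,\gamma_0e_0).$$

Next we claim that
$$\prod_{i<j}\tan\pi(s_j-s_i)\prod_i\vartheta_k(s_i)=\mathrm{Pf}_k(E,1).\tag{5-3}$$
For even $k$, multiply row and column $i$ in Schur's identity by $\tan\pi s_i$. For odd $k$, first adjoin the point $s_0=\frac12$. Then do the same for $i\ge1$, and multiply row and column $0$ by $-1$. This proves (5-3). In particular $|\mathrm{Pf}_k(E,1)|\le1$ on $\Re s=\delta\le\frac14$, so (1-3) applies.

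Thus $\mathbb P(\widetilde X\le x)=C'\mathcal F_n[\psi]$. As $x\to\infty$, the $\gamma_j$ stay bounded and $\|\psi\|_{L^1}=O(x^{-\delta})$. Hence $\mathcal F_n[\psi]\to1$, and $C'=1$. ∎

As in [5], the sum defining the kernel is a Mellin–Barnes integral. Put $z_\pm=z\pm\frac14$ and
$$W(z)=\frac1{\psi(z_+)\psi(z_-)},$$
$$K(s,t;z)=\frac1{(s-z_+)(t-z_-)}-\frac1{(s-z_-)(t-z_+)}=\frac{t-s}{2(s-z_+)(s-z_-)(t-z_+)(t-z_-)} .$$
By duplication, $W$ is an entire function times $\Gamma(2z+\frac12)/\Gamma(2z+n-\frac12)$. Its only poles are at $z=\rho_j-\frac14$ for $0\le j\le n-2$, and the residue there is $-\gamma_j\gamma_{j+1}/\pi$. Therefore
$$D(s,t)=-\pi\oint W(z)K(s,t;z)[dz].\tag{5-4}$$
The contour encloses these poles and leaves out the poles of $K$.

### 5.3 Asymptotics of the kernels

By (1-3) and dominated convergence, $\mathcal F_n[\psi_n]\to\mathcal F_\infty[\psi]$ whenever three conditions hold:

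- $\psi_n\to\psi$ in $L^1(L)$;
- $\gamma_0$ converges;
- the sequence $(\gamma_j\gamma_{j+1})_j$, extended by zeros, converges in $\ell^1$.

The same criterion gives continuity of $\mathcal F_\infty$ in parameters.

Consider the square product. The event $Z\le r$ corresponds, up to a constant factor, to
$$\psi(s)=\frac{e^{-rs}\Lambda(s)}{\Gamma(s+\frac12)},\qquad \Lambda(s)=\prod_{k\ge0}\left(\frac{e^{s/(k+n/2)}}{1+s/(k+n/2)}\right)^{M+1}.$$
This is the Weierstrass product for the gamma function. Let $T=\frac12(M+1)\kappa_n$, so that $T\asymp M/n$. Estimating factor by factor gives
$$\log\Lambda(s)=Ts^2+O(T|s|^3/n)\qquad(|s|\le n/4),\tag{5-5}$$
$$\Lambda(\rho_j)\ge e^{Tj^2/4}\quad(j<n),\qquad|\Lambda(\delta+iy)|\le\exp\Big(T\delta^2-\frac{(M+1)y^2}{4\max(n,|y|)}\Big).\tag{5-6}$$
For the last bound, compare $\sum_k\log\big(1+y^2/(k+\frac n2+\delta)^2\big)$ with an integral over $t\ge\max(n,|y|)$. On that range $\log(1+y^2/t^2)\ge y^2/2t^2$.

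We also have $1/|\Gamma(\frac12+\delta+iy)|\le Ce^{\pi|y|/2}$. Finally, (5-6) gives
$$|\gamma_j|\le Ce^{-rj/2-Tj^2/4}.\tag{5-7}$$

**Proof of Theorem 2.2, except for $F_\tau(-\infty)=0$.** Here $T\to\tau$ and $M\to\infty$. Take $\delta=\frac14$. Formula (5-5) gives locally uniform convergence of $\psi$. The bounds (5-6) and (5-7) give an integrable majorant for $\psi$ and a summable majorant for $\gamma_j$. This proves the convergence, and also the continuity of $F_\tau$.

As $r\to+\infty$, we have $\|\psi\|_{L^1}=O(e^{-r/4})$, while $\sum_j|\gamma_j|$ stays bounded. So $F_\tau(+\infty)=1$. ∎

**Proof of Theorem 3.2(ii).** Now $T\to\infty$. Replace $r$ by $r\sqrt{2T}$ and take $\delta=T^{-1/2}$. By (5-6), $\|\psi\|_{L^1}=O(T^{-1/2})$. By (5-7), $|D|=O(Te^{-T/8})$ and $|\gamma_0e_0|=O(T^{1/2})$ on $L$. Hence (1-3) shows that the sum of all terms with $k\ge2$ tends to zero.

In the term $k=1$ put $s=p/\sqrt T$. By (5-5) and (5-6), it tends to
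$$-\int_{\Re p=1}e^{p^2-\sqrt2\,rp}\,\frac{[dp]}p=\Phi(r)-1 .\qquad∎$$

**Proof of Theorem 3.1.** Take $x=n/y$ in (2-3). Up to a constant, $\psi$ is the multiplier of Theorem 3.1 times
$$R_n(s)=\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2)\,(\frac n2)^{s}} .$$
This factor tends to $1$, and $|R_n(s)|\le R_n(\delta)\le C$ on $L$. The limiting multiplier decays like a power of $|\Im s|$ times $e^{-(M-1)\pi|\Im s|/2}$. So $\psi$ converges in $L^1(L)$.

By log-convexity of $\Gamma$, we have $R_n(\rho_j)\ge1$. Hence
$$|\gamma_j|\le \frac{C\,(y/2^{M+1})^{j/2}}{\prod_k\Gamma(\frac{\nu_k+1+j}2)},$$
which is summable. This proves the convergence. The limit is continuous in $y$, and by (1-3) it tends to $1$ as $y\to0$.

It remains to prove that $n\lambda_{\min}$ is tight. Invert (4-1) and test against a top eigenvector $u$ of $X_{k-1}^{-1}$. The quantity $\langle u,S_k^{-1}u\rangle$ has the law of $1/\chi^2_{\nu_k+1}$. So $\lambda_{\min}$ is stochastically dominated by the product of independent factors
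$$\lambda_{\min}(S_1)\prod_{k\ge2}\chi^2_{\nu_k+1}.$$
For fixed $\nu_1$, the variable $n\lambda_{\min}(S_1)$ converges in law [20]. ∎

### 5.4 The two ends of the crossover

This subsection uses Theorem 3.2(i). Its proof, in the appendix, depends only on Sections 4, 5.1 and 5.2.

**Proof of Corollary 3.1.** The convergence in Theorem 2.2 is locally uniform in $r$, since the functions are monotone and the limit is continuous. When $M/n\to\tau$,
$$\log x_*-(M+1)\mu_n+\log2\to1+\log2\tau,\qquad\sigma\to2^{1/3}\tau^{-2/3}.$$
So the probability in Theorem 3.2(i) tends to $F_\tau(1+\log2\tau+2^{-1/3}\tau^{2/3}r)$.

Given $\tau_k\to0$, choose $(n_k,M_k)$ with $M_k/n_k\le2\tau_k$ and with this probability within $1/k$ of its limit for $\tau=\tau_k$. Theorem 3.2(i) then gives the first assertion. The second follows in the same way from Theorem 3.2(ii). ∎

**End of the proof of Theorem 2.2.** Let $0<\tau'<\tau$ and $M'=\lfloor\tau'n\rfloor$. Apply the last $M-M'$ factors to a top left singular vector of $G_{M'}\cdots G_1$. This gives
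$$Z_M\ge Z_{M'}+\sum_{k=M'+1}^M(\log\xi_k-\mu_n),$$
where the $\xi_k$ are independent $\chi^2_n$ variables. The sum has mean zero and bounded variance. Hence $F_\tau(-\infty)\le F_{\tau'}(-\infty)$.

By Corollary 3.1, $\limsup_{\tau'\to0}F_{\tau'}(-\infty)\le F_{\rm GOE}(r)$ for every $r$. Therefore $F_\tau(-\infty)=0$. ∎

## Appendix A. From the Pfaffian series to the Tracy–Widom law

We prove Theorem 3.2(i) by showing that the probability has a limit which does not depend on the sequence $(n,M)$. The case $M=1$ then identifies this limit.

Put $a=\frac{n-1}2$ and $s_*=a/M$. Then $s_*\to\infty$ and
$$\sigma^3=\frac{8(M+1)}{M}\,s_*^2\asymp s_*^2 .$$
Take $x=x_*e^{r/\sigma}$ in (2-2), and normalize $\psi$ so that $\psi(s_*)=1$. The constants $c,C>0$ depend only on $r$. We use two contours:

- the line $L=\{\Re s=N+\frac14\}$, where $N=\lfloor s_*+\sigma\rfloor$;
- the positively oriented polygon $\Sigma$ with vertices $s_*,\ is_*,\ -a+is_*,\ -a-is_*,\ -is_*$.

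### A.1 Removing the poles of the tangent

Let $E_0(s,t)=\tan\pi(s-t)$. The addition formula gives
$$E(s,t)=E_0(s,t)+\tan\pi t-\tan\pi s .$$
For odd $k$, row and column operations with the border show that $\mathrm{Pf}_k(E,1)=\mathrm{Pf}_k(E_0,1)$. For even $k$, the perturbation has rank two, and
$$\mathrm{Pf}_k(E,1)=\mathrm{Pf}_k(E_0,1)+\sum_{i=1}^k(-1)^i\tan\pi s_i\;\mathrm{Pf}_{k-1}(E_0,1)(s_1,\dots,\widehat{s_i},\dots,s_k).$$
After integration against $\mathrm{Pf}_k(D,\cdot)$, the $k$ summands are equal. Integrating out $s_1$ moves them into the border of the term of order $k-1$. Thus
$$\mathbb P(\lambda_{\max}\le x)=\sum_{k\ge0}\frac1{k!}\int_{L^k}\mathrm{Pf}_k(D,v)\,\mathrm{Pf}_k(E_0,1)\prod_i\psi(s_i)[ds_i],\tag{A.1}$$
where
$$v(t)=-\frac1{\psi(0)\,t}-\int_{\Re s=1/4}\psi(s)\tan\pi s\;D(s,t)[ds].\tag{A.2}$$
In (A.1) we have already moved the lines from $\Re s=\frac14$ to $L$, in small steps. This is allowed because $\psi$, $D$ and $v$ are analytic for $\Re s>0$. By Schur's identity and (5-3), we still have $|\mathrm{Pf}_k(E_0,1)|\le1$.

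### A.2 Estimates on the contours

Define $g$ by $g(1)=0$ and
$$g'(\zeta)=(M+1)\log\frac{\zeta+M}{M+1}-\log\zeta,\qquad\text{so that}\qquad g''(\zeta)=\frac{M(\zeta-1)}{\zeta(\zeta+M)} .$$
For $\Re w\ge0$, Stirling's formula reads
$$\log\Gamma(w+\tfrac12)=w\log w-w+\tfrac12\log2\pi+O\big((1+|w|)^{-1}\big).$$
For $s=s_*+\sigma u$ with $\Re s\ge0$, it gives
$$\psi(s)=\exp\Big(s_*g(s/s_*)-ru+O\big(s_*^{-1}+(1+|s|)^{-1}\big)\Big).\tag{A.3}$$
The derivatives of $g$ near $1$ are bounded uniformly in $M$, and $g'''(1)=M/(M+1)$. Therefore, locally uniformly in $u\in\mathbb C$,
$$\psi(s_*+\sigma u)\to e^{\theta(u)},\qquad\theta(u)=\tfrac43u^3-ru .\tag{A.4}$$

**Lemma A.1.** *Write points as $s_*+\sigma u$. Then $|\psi|\le Ce^{-c|u|}$ on $L\cup[\frac12,N]$, and $|W|\le Ce^{-c|u|}$ on $\Sigma$.*

*Proof.* For $0<\zeta\le1$ we have $g''(\zeta)\le-\frac12(1-\zeta)$, so $g(\zeta)\le-c(1-\zeta)^3$. With (A.3) and (A.4), this gives the bound on the interval.

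For $\zeta=\xi+i\eta$ with $1\le\xi\le2$,
$$\Re g''(\zeta)=\frac{M\big[\xi(\xi+M)(\xi-1)+\eta^2(\xi+M+1)\big]}{|\zeta|^2\,|\zeta+M|^2}.$$
This is nonnegative, and it is at least $c(\xi-1)$ for $|\eta|\le1$. Hence
$$\Re g(\zeta)\le g(\xi)-c(\xi-1)\min(\eta^2,|\eta|).$$
On $L$ we have $\xi-1\asymp\sigma/s_*$, and the bound on $L$ follows.

Now consider the three pieces of the upper half of $\Sigma/s_*$.

- Let $\zeta=1+t(i-1)$ with $0\le t\le1$. Then
$$\frac{d^2}{dt^2}\Re g=tM\,\Re\frac{2+2i}{\zeta(\zeta+M)} .$$
The argument of the fraction lies in $[-\frac\pi2,\frac\pi4]$, and in $[-\frac\pi4,\frac\pi4]$ when $t\le\frac12$. So $\Re g\ge ct^3$.
- Let $\zeta=\xi+i$ with $-M\le\xi\le0$. Then $\Re g'\le|\zeta+M|-(M+1)\le\xi$. So $\Re g\ge\Re g(i)+\xi^2/2$.
- Let $\zeta=-M+i\eta$ with $0<\eta\le1$. Then $\frac d{d\eta}\Re g=\arg\zeta-(M+1)\frac\pi2\le0$. So $\Re g\ge\Re g(-M+i)$.

Altogether, $\Re g\ge c\min(|\zeta-1|^3,|\zeta-1|^2)$ on $\Sigma/s_*$.

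By duplication, the gamma functions in $W(z)$ combine into $\Gamma(2z+\frac12)/\Gamma(2z+2a+\frac12)^{M+1}$. Apply Stirling's formula to both. When $\Re z<0$, first apply the reflection formula to the numerator. There either $|\Im z|=s_*$ or $\Re(2z)$ is an integer, so $|\cos2\pi z|\ge ce^{2\pi|\Im z|}$. The result is
$$\log|W(z)|\le-2s_*\Re g(z/s_*)+2|r||u|+C+\frac{C(M+1)}{1+|z+a|}.$$
The last term is bounded unless $|z+a|\le a/2$. In that case $s_*\Re g\ge cs_*M^2$, which absorbs it. ∎

### A.3 The limits of the kernels

We show that $\sigma^2D$ and $\sigma v$ are bounded on $L$, and that they converge pointwise in the scaled variables.

**The kernel $D$.** Use $\Sigma$ as the contour in (5-4). If $s$ and $t$ are at distance at least $c\sigma$ from $z$, then $|K|\le C\sigma^{-3}$. By Lemma A.1 and (A.4), $\sigma^2D$ is bounded on $L^2$, and
$$\sigma^2D(s_*+\sigma p,\,s_*+\sigma q)\to\frac\pi2(p-q)\int\frac{e^{-2\theta(u)}\,[du]}{(p-u)^2(q-u)^2}.$$
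The last integral runs upward along the rays $\arg u=\pm\frac{3\pi}4$.

**The border $v$.** Let $\omega$ be the measure $\psi(s)\tan\pi s\,[ds]$ on $L$, plus atoms of mass $\psi(h)/\pi$ at $h=\frac12,\frac32,\dots,N-\frac12$. Put
$$\beta(z)=\int\frac{d\omega(s)}{s-z}.$$
By the residue theorem, $\beta$ is the meromorphic continuation of $\int_{\Re s=1/4}\psi(s)\tan\pi s\,[ds]/(s-z)$ from $\Re z<\frac14$.

By Lemma A.1, $\omega$ has total variation $O(\sigma)$. In the scaled variable $p$, the measure $\omega/\sigma$ converges weakly, with exponentially small tails. Its limit is $\pi^{-1}e^{\theta(p)}dp$ on $(-\infty,1]$, plus $i\,\mathrm{sgn}(\Im p)\,e^{\theta(p)}[dp]$ on $\Re p=1$.

For a function $f$ write
$$\mathcal V[f](z)=\frac{f(z_+)}{t-z_-}-\frac{f(z_-)}{t-z_+}.$$
Then $\mathcal V[\beta]=\int K\,d\omega$. Formulas (A.2) and (5-4) give
$$v(t)=-\frac1{\psi(0)\,t}+\pi\oint W\,\mathcal V[\beta]\,[dz].\tag{A.5}$$
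The contour here must leave the positive atoms outside, so we cannot simply replace it by $\Sigma$.

Let $\Sigma_0$ be the part of $\Sigma$ with $|u|\le\frac18$, running from $\bar A$ to $A$, and let $\Sigma_1$ be the rest. Let $\Sigma_0'$ be the broken line $\bar A\to0\to A$. We use $\Sigma_0'\cup\Sigma_1$ as the contour in (A.5). Put
$$\tilde\beta(z)=\beta(z)-\psi(z)\tan\pi z,\qquad \ell(s)=\frac{\cot\pi s}{\psi(s)(t-s)} .$$
The poles at the atoms cancel, so $\tilde\beta$ is analytic for $-\frac12<\Re z<N$. Since $\tan\pi z_\pm=-\cot\pi z_\mp$,
$$W\,\mathcal V[\beta]=W\,\mathcal V[\tilde\beta]+\ell(z_+)-\ell(z_-).$$

In the first term on the right, $\Sigma_0'$ can be deformed to $\Sigma_0$. The other two terms telescope. Indeed, the only pole of $\ell$ between the curves $\Sigma_0'\pm\frac14$ is at $0$, and $\pi\operatorname{res}_0\ell=1/(\psi(0)t)$. This cancels the first term of (A.5). For $t\in L$ we obtain
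$$v(t)=\pi\int_{\Sigma_0}W\mathcal V[\tilde\beta][dz]+\pi\int_{\Sigma_1}W\mathcal V[\beta][dz]+\pi\left(\int_{A-1/4}^{A+1/4}-\int_{\bar A-1/4}^{\bar A+1/4}\right)\ell(s)[ds].\tag{A.6}$$

We treat the three terms in reverse order.

*The short segments.* There $\cot\pi s\to\mp i$, and $\psi$ has a nonzero limit by (A.4). So $\sigma$ times this term is bounded and converges.

*The integral over $\Sigma_1$.* This contour is at distance at least $c\sigma$ from the support of $\omega$. Hence $\sigma^2\mathcal V[\beta]=\sigma^2\int K\,d\omega$ is bounded and converges pointwise. By Lemma A.1, $\sigma$ times the integral is bounded and converges.

*The integral over $\Sigma_0$.* Let $B(u)=\tilde\beta(s_*+\sigma u)$, which is analytic for $|u|\le\frac12$. For nonreal $u$ it converges, because $\omega/\sigma$ converges and $\tan\pi(s_*+\sigma u)\to\pm i$. Moreover $|B(u)|\le C/|\Im u|$.

On the circle $|u|=\frac12$ we have $|u^2-\frac14|=|\Im u|$. The maximum principle, applied to $(u^2-\frac14)B(u)$, therefore bounds $B$ uniformly on $|u|\le\frac14$. By Vitali's theorem, $B$ and $B'$ converge uniformly near $\Sigma_0$. Write $B_\infty$ for the limit and $t=s_*+\sigma q$. Then $\sigma^2\mathcal V[\tilde\beta]$ is bounded on $\Sigma_0$, and it converges to
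$$\frac{B_\infty'(u)}{2(q-u)}-\frac{B_\infty(u)}{2(q-u)^2}.$$
So $\sigma$ times this integral is also bounded and convergent.

### A.4 Conclusion

Substitute $s_i=s_*+\sigma p_i$ in (A.1). The Jacobian $\sigma^k$ turns $\mathrm{Pf}_k(D,v)$ into $\mathrm{Pf}_k(\sigma^2D,\sigma v)$. The kernel $E_0$ converges almost everywhere to $i\,\mathrm{sgn}\,\Im(p-q)$. By Lemma A.1, (1-3) and dominated convergence, the series converges.

Every limit found above is expressed through $\theta$ alone. So the limit of $\mathbb P(\lambda_{\max}\le x_*e^{r/\sigma})$ is the same for all sequences with $M/n\to0$.

For $M=1$,
$$x_*e^{r/\sigma}=4n+2^{4/3}n^{1/3}\big(r+o(1)\big).$$
Johnstone's theorem [15] states that $(\lambda_{\max}-4n)/(2^{4/3}n^{1/3})$ converges in law to $F_{\rm GOE}$ for square real Wishart matrices. The common limit is therefore $F_{\rm GOE}(r)$. ∎
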